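\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}[1]{\mathrm{Av}(#1)}

\title{A Short Proof of the Splittability and 1-Amalgamability of $\Av{1423,1342}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every unsplittable permutation class is 1-amalgamable. Jelínek and Opler disproved the converse by
showing that $\Av{1423,1342}$ is both splittable and 1-amalgamable. We give a short, self-contained
proof of their theorem. We view a member of the class as the output of a container that always
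holds a layered permutation. A splitting is obtained by coloring each element as it enters the
container, and a 1-amalgamation by letting two permutations share one container.
\end{abstract}

\section{Introduction}

One way to understand a permutation class is to color the elements of its members red and blue so
that each color yields a member of a smaller class. Classes that allow this are called
\emph{splittable}. Claesson, Jelínek and Steingrímsson~\cite{CJS} used such a coloring to bound the
number of 1324-avoiding permutations, and Jelínek and Valtr~\cite{JV} then studied splittability in
general. They showed that an unsplittable class is always \emph{1-amalgamable}, meaning that any two
of its members can be glued at prescribed elements without leaving the class, and they asked whether
a splittable class can have this property too~\cite[Problem~4]{JV}.

Jelínek and Opler~\cite{JO} proved that $\Av{1423,1342}$ is such a class. Their proof identifies it
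with the closure of $\Av{123}$ under inflations of left-to-right minima. They introduce variants of
splittability and amalgamability that respect these minima, establish both for $\Av{123}$, and
transfer each to the closure by induction. The amalgamation in $\Av{123}$ rests on a theorem of
Waton~\cite{Waton} about drawing permutations on two parallel lines.

In this paper, we work directly with $\Av{1423,1342}$. We need no inflations, no variants of the two
properties and no drawing theorem. Our only tool is the fact that the members of the class can be
generated one element at a time while storing only a layered permutation. Up to symmetry, this is a
special case of the description of classes by $\mathcal C$-machines, due to Albert, Homberger,
Pantone, Shar and Vatter~\cite{AHPSV}, who applied it to the enumeration of the complement of our
class. What we add is that both properties can be read off from this description.

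After fixing notation in Section~\ref{sec:basics}, we define the generating process, which we call a
sweep, in Section~\ref{sec:sweeps}, and we show how to color one sweep and how to amalgamate two. In
Section~\ref{sec:main} we check that sweeps generate exactly $\Av{1423,1342}$, which completes the
proof.

\section{Basics}
\label{sec:basics}

We treat a \emph{permutation} as a finite, possibly empty, set of elements with two linear orders,
from left to right and from bottom to top. The usual one-line notation lists the heights of the
elements from left to right. A subset with the two inherited orders is a \emph{subpermutation}, and
a subpermutation isomorphic to $\sigma$ is an \emph{occurrence} of~$\sigma$. An occurrence of 21 is
an \emph{inversion}. A \emph{permutation class} is a family of permutations closed under
isomorphisms and subpermutations, and $\Av{\sigma_1,\dots,\sigma_k}$ is the class of permutations
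with no occurrence of any~$\sigma_i$.

A class $C$ is \emph{splittable} if it has proper subclasses $A$ and $B$ such that every $\pi\in C$
has a red-blue coloring whose red subpermutation is in $A$ and whose blue subpermutation is in~$B$.
It is \emph{1-amalgamable} if for all $\pi_1,\pi_2\in C$ and all elements $s_1\in\pi_1$ and
$s_2\in\pi_2$, some member of $C$ has occurrences of $\pi_1$ and $\pi_2$ in which the same element
plays the roles of $s_1$ and~$s_2$.

A permutation is \emph{layered} if it consists of decreasing sequences, its \emph{layers}, each
lying above and to the right of the previous one. Two elements thus share a layer exactly when they
form an inversion. We specify a layered permutation by listing its elements from left to right with
bars between the layers. For example, $ab\,|\,c\,|\,def$ is isomorphic to 213654.

It is well known that the layered permutations form the class $\Av{231,312}$. Indeed, the inversions
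of an occurrence of 231 or 312 would force it into a single layer, which is impossible. Conversely,
if both patterns are avoided, then the elements up to and including the lowest one decrease and lie
below all the others, so they form the first layer and we may continue by induction.

\section{Sweeps}
\label{sec:sweeps}

We allow two kinds of \emph{moves} on a layered permutation. A \emph{pop} deletes the leftmost
element. A \emph{push} adds a new lowest element so that the result is again layered. In other
words, a pushed element either becomes a new first layer by itself, or is appended to the end of the
existing first layer.

\begin{definition}
A \emph{sweep} is a finite sequence of layered permutations, called its \emph{states}, that leads by
moves from the empty permutation back to the empty permutation and pushes no element twice. The
permutation \emph{generated} by the sweep consists of all the pushed elements, ordered from top to
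bottom as they were pushed and from left to right as they were popped.
\end{definition}

For instance, 2413 is generated by the sweep
\[
\emptyset,\qquad 4,\qquad 43,\qquad 2\,|\,43,\qquad 43,\qquad 3,\qquad 1\,|\,3,\qquad 3,\qquad
\emptyset.
\]
Of two elements in the same state, the higher one was pushed first and the left one will be popped
first. Hence every state is a subpermutation of the generated permutation.

\subsection{Coloring a sweep}

The pattern in the next lemma is the one used by Jelínek and Opler~\cite{JO}, and our coloring rule
is a local counterpart of their alternating greedy coloring of 123-avoiding permutations.

\begin{lemma}
\label{lem:color}
A permutation generated by a sweep has a red-blue coloring with no monochromatic occurrence of
$463152$.
\end{lemma}

\begin{proof}
When an element is pushed to a nonempty state, give it the color opposite to that of the leftmost
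element of that state. An element pushed to the empty state is red. Then \emph{the color changes at
most once along any layer of any state}. Indeed, a layer grows only when it is the first layer, and
it then receives at its end an element whose color differs from that of its first element.

Suppose that 463152 has a monochromatic occurrence, and name its elements by their values in this
pattern. They are pushed in the order $6,5,4,3,2,1$ and popped in the order $4,6,3,1,5,2$.

Let $S$ be the state just after 2 is pushed. It contains 5, because 5 is popped after 1, which has
not yet been pushed. As 5 and 2 form an inversion, 2 was appended to the first layer, and this layer
contains~5. The leftmost element $x$ of $S$ therefore has the color opposite to that of the
occurrence. In particular $x\ne5$, so $x$ lies above and to the left of~5. Moreover, 6 has already
been popped, since otherwise $S$ would contain $6,3,5$, an occurrence of~312. Hence 6 lies to the
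left of~$x$.

Now go back to the state just after 5 is pushed. It contains $x$, which is above 5 and is still
present in~$S$. It also contains 6, because 6 is popped after 4, which has not yet been pushed. Both
6 and $x$ form an inversion with 5, so $6,x,5$ appear in this order in one layer. The color changes
at least twice along that layer, a contradiction.
\end{proof}

\subsection{Amalgamating two sweeps}

Sweeps can be reversed in time. Exchanging the two orders of a layered permutation, that is,
reflecting it in the diagonal, keeps it layered and interchanges the roles of the leftmost and the
lowest element. So if we read a sweep backwards and reflect all its states, we again get a sweep,
which we call its \emph{reversal}.

\begin{lemma}
\label{lem:amalgam}
Let $R_1$ and $R_2$ be sweeps generating permutations $\pi_1$ and $\pi_2$ with exactly one common
element~$s$. Then some sweep generates a permutation that has both $\pi_1$ and $\pi_2$ as
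subpermutations.
\end{lemma}

\begin{proof}
Stop each $R_i$ at a state $S_i$ that contains~$s$. Write $S_i=A_i\,|\,u_i\,s\,v_i\,|\,B_i$, where
$u_i\,s\,v_i$ is the layer of $s$, and $A_i$ and $B_i$ are possibly empty lists of layers. The
layered permutation
\[
M=A_1\,|\,A_2\,|\,u_1\,u_2\,s\,v_1\,v_2\,|\,B_1\,|\,B_2
\]
has the following property.
\begin{itemize}
\item[$(*)$] Every element of $M$ belongs to $\pi_1$ or $\pi_2$, and for each $i$, the elements of
$M$ that belong to $\pi_i$ form the subpermutation~$S_i$.
\end{itemize}

We now let the two sweeps continue, with $S_i$ always denoting the current state of $R_i$, and we
copy their moves to $M$ so as to preserve~$(*)$. The leftmost element of $M$, denoted by $x$, decides
which sweep moves next. As long as some sweep is unfinished, one of these cases applies.
\begin{enumerate}[(a)]
\item \emph{$M$ is empty.} Advance an unfinished sweep by one move, necessarily a push, and push the
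same element to~$M$.
\item \emph{Some $R_i$ with $x\in S_i$ is about to push.} Make this move in $R_i$, and push the same
element to $M$ in the same way, either as a new layer or to the end of the first layer. Since
$x\in S_i$, the first layer of $S_i$ lies within the first layer of $M$, so the two pushes agree.
\item \emph{Every $R_i$ with $x\in S_i$ is about to pop.} The leftmost element of each such $S_i$
is~$x$. Pop $x$ from all of them and from~$M$.
\end{enumerate}
Both sweeps have already pushed $s$, so the element pushed in (a) or (b) does not belong to the other
sweep. Thus $(*)$ is preserved in all three cases. Each step advances at least one sweep, so
eventually both are finished and $M$ is empty.

We have found moves leading from the initial $M$ to the empty permutation that carry out the
remaining parts of $R_1$ and~$R_2$. Apply the same procedure to the reversals of $R_1$ and $R_2$,
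starting from the reflection of the initial $M$, and reverse the result. This gives moves leading
from the empty permutation to the initial $M$ that carry out the earlier parts of $R_1$ and~$R_2$.
Join the two sequences at~$M$. On the elements of $\pi_i$, the joined sequence makes exactly the
pushes and pops of $R_i$, in their original order. It is therefore a sweep, and the permutation it
generates has both $\pi_1$ and $\pi_2$ as subpermutations.
\end{proof}

\section{Main result}
\label{sec:main}

It remains to identify the permutations generated by sweeps. The next proposition is, up to
complementation and a change of conventions, an instance of~\cite[Theorem~1.1]{AHPSV}. We include its
proof.

\begin{proposition}
\label{prop:sweep}
A permutation is generated by a sweep if and only if it belongs to $\Av{1423,1342}$.
\end{proposition}

\begin{proof}
For an element $p$ of a permutation $\pi$, let $Q(p)$ be the subpermutation formed by the elements
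above and to the right of~$p$. Then $\pi$ avoids 1423 and 1342 if and only if every $Q(p)$ avoids 312
and 231, that is, if and only if every $Q(p)$ is layered.

If a sweep generates $\pi$, then the elements of $Q(p)$ are pushed before $p$ and popped after~$p$.
They thus lie in a common state, and $Q(p)$ is layered.

Conversely, suppose that every $Q(p)$ is layered. Start from the empty subpermutation of $\pi$ and
repeat the following step until all elements have been popped. Let $p$ be the leftmost element of
$\pi$ not yet popped. If $p$ is present, pop it; otherwise push the highest element not yet pushed.
After a push, the current subpermutation is contained in $\{p\}\cup Q(p)$, which is layered with $p$
as its first layer. A pop also leaves a layered permutation. We thus obtain a sweep, and it
generates~$\pi$.
\end{proof}

The two parts of the theorem of Jelínek and Opler now follow.

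\begin{corollary}
$\Av{1423,1342}$ is splittable, with both parts equal to $\Av{1423,1342,463152}$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:sweep} and Lemma~\ref{lem:color} provide the colorings. The permutation 463152
is the union of the decreasing sequences 431 and 652, so it avoids 123, and hence also 1423 and 1342.
The two parts are therefore proper subclasses.
\end{proof}

\begin{corollary}
$\Av{1423,1342}$ is 1-amalgamable.
\end{corollary}

\begin{proof}
Given two members of the class with prescribed elements $s_1$ and $s_2$, rename their elements so
that $s_1=s_2$ and no other element is shared. By Proposition~\ref{prop:sweep}, both are generated by
sweeps. Lemma~\ref{lem:amalgam} yields a permutation that has both as subpermutations, and it belongs
to the class by Proposition~\ref{prop:sweep} again.
\end{proof}

\section{Further directions}

The proof of Lemma~\ref{lem:amalgam} allows more than one common element, provided that all of them
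lie in an initial layered permutation $M$ satisfying~$(*)$. Some restriction is necessary, because
$\Av{1423,1342}$ does not admit amalgamation over every pair of elements. Indeed, if we identify the
inversion of 132 with the elements 6 and 2 of 463152, then the first element of 132 forms an
occurrence of 1423 with $6,3,5$. We do not know whether a splittable class can admit amalgamation
over all subpermutations with at most two elements.

Sweeps can also be defined with states taken from other classes, as in~\cite{AHPSV}. We used three
features of layered permutations for the amalgamation: they are themselves 1-amalgamable, they are
closed under reflection in the diagonal, and a push to a subpermutation containing the leftmost
element extends to a push to the whole permutation. Other classes with these features would be a
natural place to look for further splittable 1-amalgamable classes, as asked for in~\cite{JO}.

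\end{document}
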